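\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fk}{\mathfrak k}
\newcommand{\one}{\mathbf 1}
\newcommand{\rIm}{\operatorname{Im}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\title{Absence of Normal Stationary States for Coupled Heat Reservoirs\\
at Arbitrary Coupling Strength}
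\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a finite quantum system coupled linearly to two bosonic reservoirs
at different temperatures. For a class of interactions containing the standard
models, we show that the existence of a normal stationary state depends neither
on the coupling constant $g\neq0$ nor on the temperatures. It is decided by a
commutation relation between two matrix algebras. For general analytic
interactions obeying a golden rule condition, we exclude normal stationary
states for all $g$ outside a discrete set, and for all small $g\ne0$, uniformly
as the temperatures and their difference tend to zero.

The proof rests on the action of the modular group of a stationary state on the
asymptotic fields. At equal temperatures the method gives return to equilibrium
at every coupling strength.
\end{abstract}

\section{Introduction}

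Heat should flow through a small system that joins a hot reservoir to a cold
one, whatever the strength of the contact. The coupled dynamics should therefore
have no stationary state that is normal with respect to the product of the two
reservoir equilibria. The proofs of this fact known to us for the present model
are perturbative in the coupling constant $g$. After the work of Jak\v si\'c and
Pillet on fermionic reservoirs \cite{JP02}, Derezi\'nski and Jak\v si\'c
\cite{DJ} treated bosonic ones, for $|g|$ below a threshold that vanishes with
the temperature difference. Merkli, M\"uck and Sigal \cite{MMS} assumed
analyticity and a golden rule condition. With $T_j=1/\beta_j$,
$\delta\beta=|\beta_1-\beta_2|$ and an exponent $0<\alpha<1$, they covered small
$g$ in the two regimes
\[
0<|g|<c\,[\min(T_1,T_2)]^{\frac1{2+\alpha}}
\qquad\text{and}\qquad
0<|g|<c\Big[\frac{\delta\beta^2}{1+\delta\beta^2}\Big]^{1/\alpha}.
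\]
In the first, $\delta\beta$ and the difference of the two coupling functions
must be small, and finitely many values of $g$ are left out. They set the goal
of a threshold uniform in both $T_j\to0$ and $\delta\beta\to0$, and announced a
renormalization group analysis in that direction. The recent survey
\cite[Theorem 18.2]{DJP26} also states the result for small coupling only.

We prove the following, for any $\beta_1\ne\beta_2$.
\begin{itemize}
\item[--] For a class of interactions that includes all couplings of the form
(function of $k$)$\times$(matrix), as well as generic ones, we give a necessary
and sufficient condition for the absence of normal stationary states. It is
valid for \emph{every} $g\neq0$ (Theorem \ref{thm1}).
\item[--] For all interactions of the type considered in \cite{MMS}, there are
no normal stationary states if $0<|g|<c(1+\sqrt{T_1}+\sqrt{T_2})^{-1}$, with no
exceptional values. There are none for any real $g$ outside a discrete set
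(Theorem \ref{thm2}).
\end{itemize}
The first result needs no analyticity, golden rule condition or simplicity of
the spectrum. It allows sharp cutoffs and every infra-red behaviour $|k|^p$ with
$p>-1$, which is the whole range in which the model is defined. For the
interactions covered only by the second result, we have not been able to show
that the discrete set reduces to $\{0\}$.

At equal temperatures we obtain uniqueness of the normal stationary state and
return to equilibrium for all $g\ne0$ (Theorem \ref{thm3}). These questions are
raised in \cite{Mo}, where the Liouville operator is studied at arbitrary
coupling by Mourre theory. Ergodicity was known for the strongly coupled
spin-boson model with small tunnelling \cite{KMS}. For a classical counterpart
see \cite{JP98}.

Our approach is as follows. Suppose that a normal stationary state exists. Its
modular group acts on the incoming \emph{and} the outgoing field of reservoir
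$j$ as the time evolution, run at speed $-\beta_j$. If $\beta_1\ne\beta_2$, the
asymptotic fields of one reservoir can thus be translated while those of the
other stay fixed, and this forces them to commute. We then recover the coupling
matrices from the asymptotic fields, using causality and the boundedness of the
response to a classical drive.

Several tools are borrowed. Asymptotic fields go back to \cite{HK}, and the
analyticity of retarded commutators to \cite{GLZ}. The interplay of scattering
theory and the KMS condition appears in \cite{HKT} and, for entropy production,
in \cite{JP07}. We also use the strong-coupling Zeno effect \cite{FP} and the
complex translations of \cite{JP96}.

Section \ref{s2} describes the model and Section \ref{s3} states the results.
Section \ref{s4} contains the modular argument, and Section \ref{s5} the
recovery of the coupling matrices. In Section \ref{s6} we show that the
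translated dynamics is quasi-compact for every $g$. The theorems are proved in
Section \ref{s7}. Technical facts on the dynamics are collected in Appendix
\ref{app}.

\section{Model and Mathematical Framework}\label{s2}

We use the model of \cite{MMS}. The particle system has a Hamiltonian $H_p$ on a
finite-dimensional space $\cH_p$. Elements of $\cB(\cH_p)$ are called
\emph{matrices}. The formal Hamiltonian is
\[
H_p+\sum_{j=1,2}\int_{\R^3}\Big(|k|\,a_j^*(k)a_j(k)
+g\,G_j(k)a_j^*(k)+g\,G_j(k)^*a_j(k)\Big)d^3k ,\qquad g\in\R .
\]
Throughout, the entries of the matrices $G_j(k)$ belong to
$L^2_0=L^2(\R^3,(1+|k|^{-1})d^3k)$, and $0<\beta_1,\beta_2<\infty$.

We work in the Araki--Woods representation, on
$\cH=\cH_p\otimes\cH_p\otimes\cF$, where $\cF$ is a Fock space with number
operator $N$; see \cite[Section 4]{MMS}. The Weyl operators
$W_j(f)=e^{i\phi_j(f)}$ depend strongly continuously on $f\in L^2_0$, and
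$[\phi_j(f),\phi_l(h)]=i\delta_{jl}\rIm\langle f,h\rangle$. They generate a
factor $\cM_r$. The algebra of observables is $\cM=\cB(\cH_p)\otimes\cM_r$. Let
$\omega_0$ be the product of the normalized trace with the two thermal states,
so that
\begin{equation}\label{thermal}
\omega_0(W_j(f))=\exp\big(-\tfrac14\langle f,\coth(\beta_j|k|/2)f\rangle\big).
\end{equation}
It is given by a cyclic and separating vector $\Omega_0$.

Write $f_t=e^{-it|k|}f$. The free dynamics $\alpha_0^t=\Ad e^{itL_0}$, with
$L_0=L_p+L_r$, acts on matrices as $\Ad e^{itH_p}$, and
$\alpha_0^t(W_j(f_t))=W_j(f)$. The modular group of $\omega_0$ satisfies
\begin{equation}\label{mod0}
\mu_0^s(W_j(f))=W_j(f_{\beta_js}).
\end{equation}

Let $\cV_j$ be the smallest linear space of matrices that is closed under
adjoints and contains $G_j(k)$ for almost every $k$. Choose a Hermitian basis
$A_{ja}$ of $\cV_j$ and write $G_j=2^{-1/2}\sum_af_{ja}A_{ja}$. The interaction
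is $V=\sum_{j,a}A_{ja}\phi_j(f_{ja})$. With $J$ the modular conjugation, set
\[
L^{\ell}=L_0+gV,\qquad L=L_0+gV-gJVJ .
\]
These operators, like $L_0$, are essentially self-adjoint on the finite-particle
vectors in $D(L_0)$ (Appendix \ref{app}). Both implement the interacting
dynamics $\sigma^t$ on $\cM$, and $L$ is its standard Liouville operator
\cite{DJP}. Every normal $\sigma^t$-invariant state is given by a vector in
$\ker L$. Conversely, every eigenvector of $L$ defines such a state.

We call $x\in\cM$ an \emph{eigenoperator} if $\sigma^t(x)=e^{i\lambda t}x$ for
some $\lambda\in\R$ and all $t$. The algebra of invariant elements is denoted by
$\cM^\sigma$. Finally, the Trotter formula for finitely many summands \cite{Ch}
gives
\begin{equation}\label{trotter}
e^{itL_0}=\operatorname*{s-lim}_{n\to\infty}
\Big(e^{itL^\ell/n}\prod_{j,a}e^{-itgA_{ja}\phi_j(f_{ja})/n}\Big)^n .
\end{equation}

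\section{Assumptions and Results}\label{s3}

We write $k=u\varsigma$ with $u>0$ and $\varsigma\in S^2$, and regard $G_j$ as a
function of $u$ with values in $L^2(S^2;\cB(\cH_p))$. The following condition is
assumed throughout.
\begin{itemize}
\item[(R)] \emph{Regularity.} $G_1$ and $G_2$ are $C^1$ in $u$ on an open set
$\cO\subset(0,\infty)$ of full measure.
\end{itemize}
For $u\in\cO$ and $h\in L^2(S^2)$ put
\[
G_j[u,h]=\int_{S^2}\overline{h(\varsigma)}\,G_j(u\varsigma)\,d\varsigma,\qquad
\cE_j(u)=\C\one+\{G_j[u,h]:h\in L^2(S^2)\}.
\]
A matrix is \emph{$j$-persistent} if it lies in $\cE_j(u)$ for all $u$ in some
nonempty open interval.
\begin{itemize}
\item[(P)] \emph{Persistence.} For $j=1,2$, the space $\cV_j$ is contained in
the $*$-algebra generated by the $j$-persistent matrices.
\end{itemize}

We say that two $*$-algebras of matrices are \emph{linked} if there is no
subspace $\cK\ne\{0\}$ of $\cH_p$ that is invariant under both and on which they
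commute. Let
\[
\fA_j=\text{the unital algebra generated by }e^{itH_p}\cV_je^{-itH_p},\quad t\in\R .
\]
Our main result is

\begin{theorem}\label{thm1}
Assume (R) and (P). Let $\beta_1\neq\beta_2$ and $g\ne0$ be arbitrary. Then
there is no normal $\sigma^t$-invariant state on $\cM$ if and only if $\fA_1$
and $\fA_2$ are linked.
\end{theorem}

\noindent\emph{Remarks.} 1) Condition (P) holds if $G_j(k)=g_j(k)Q_j$, for any
matrix $Q_j$ and any scalar function $g_j$ obeying (R). This covers the
spin-boson model, its rotating wave version, and the examples in
\cite[Section 3, Remark 2]{MMS}. It holds for sums $\sum_ag_{ja}(k)Q_{ja}$ if
the $g_{ja}$ are linearly independent on one sphere $|k|=u\in\cO$, as for dipole
couplings. It also holds if $\cE_j(u)=\cB(\cH_p)$ for a single $u\in\cO$. The
last property is stable, and can be reached from any $G_j$ by an arbitrarily
small perturbation.

2) For example, let $H_p$ be a nonzero multiple of the Pauli matrix $\sigma_x$,
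and $G_j=g_j\sigma_z$ with $g_j\neq0$. Then $\fA_1=\fA_2=\cB(\C^2)$, so there is
no normal invariant state. The supports of $g_1$ and $g_2$ may be disjoint and
may avoid the Bohr frequency.

\medskip
When (P) fails we use two other conditions. As in \cite{MMS}, let
$\gamma G_j(u,\varsigma)$ equal $\sqrt u\,G_j(u\varsigma)$ for $u\ge0$ and
$-\sqrt{|u|}\,G_j(|u|\varsigma)^*$ for $u<0$. Let $P_E$ be the eigenprojections
of $H_p$.
\begin{itemize}
\item[(A)] \emph{Translation analyticity.} $\gamma G_j$ extends analytically in
$u$ to a strip $|\rIm u|<\tau_0$, and
$\sup_{|y|<\tau_0}\int_\R(1+|u|)\|\gamma G_j(u+iy)\|^2_{L^2(S^2)}du<\infty$.
\item[(F)] \emph{Golden rule.} The algebras $\fJ_1$ and $\fJ_2$ are linked. Here
$\fJ_j$ is the unital $*$-algebra generated by the jump operators
\[
J_j(\nu,h)=\sum_{E'-E=\nu}P_E\,G_j[\nu,h]\,P_{E'},\qquad\nu>0,\ h\in L^2(S^2).
\]
\end{itemize}
Condition (A) implies (R) with $\cO=(0,\infty)$.

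\begin{theorem}\label{thm2}
Assume (A) and (F).
\begin{itemize}
\item[1.] There is a $c>0$, depending only on $H_p,G_1,G_2$, such that no normal
invariant state exists if $\beta_1\neq\beta_2$ and
$0<|g|<c\,(1+\beta_1^{-1/2}+\beta_2^{-1/2})^{-1}$.
\item[2.] Fix $\beta_1\ne\beta_2$. The set of $g$ for which a normal invariant
state exists has no accumulation point in $\R$. For all other $g$, the spectrum
of $L$ is purely absolutely continuous.
\end{itemize}
\end{theorem}

\noindent\emph{Remarks.} 3) Condition (A) is the translation part of the
analyticity condition of \cite{MMS}, together with the square integrability of
the translated form factors used there. Dilation analyticity is not needed.

4) Conditions (B) and (C) of \cite{MMS} say that $H_p$ has simple eigenvalues
$E_0<\dots<E_{d-1}$, with $d\geq2$ and eigenvectors $\varphi_n$, and that
$\langle\varphi_n,G_j(k)\varphi_m\rangle$ does not vanish identically on the
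sphere $|k|=E_m-E_n$, for $n<m$. They imply (F). Indeed, the frequency
$E_{d-1}-E_0$ gives $|\varphi_0\rangle\langle\varphi_{d-1}|\in\fJ_j$, so
$P_{E_0}\in\fJ_j$. The products $P_{E_0}J_j(E_m-E_0,h)$ then give every
$|\varphi_0\rangle\langle\varphi_m|$, and $\fJ_j=\cB(\cH_p)$. Thus part 1
contains both alternatives of \cite[Theorem 3.1]{MMS}, up to the values of the
constants. Since $\fJ_j\subset\fA_j$, Condition (F) also implies that $\fA_1$
and $\fA_2$ are linked.

5) We expect Theorem \ref{thm1} to hold without (P), but we do not prove this.
The obstacle is described at the end of Section \ref{s5}.

\begin{theorem}\label{thm3}
Assume (R) and (P). Let $\beta_1=\beta_2$ and $g\neq0$, and suppose that $\fA_1$
and $\fA_2$ together generate $\cB(\cH_p)$. Then zero is the only eigenvalue of
$L$, and it is simple. In particular the KMS state is the only normal invariant
state. If (A) holds as well, every normal state converges weakly to it as
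$t\to\infty$.
\end{theorem}

The choice $G_2=0$ gives the case of a single reservoir.

\section{Asymptotic Fields and the Modular Group}\label{s4}

From now on $g\neq0$, except in Section \ref{s6}.

\begin{lemma}\label{free}
Let $x\in\cM$ and $f\in L^2_0$. As $|t|\to\infty$, we have $[x,W_j(f_t)]\to0$
strongly and $W_j(f_t)\to\omega_0(W_j(f))\one$ weakly.
\end{lemma}

\begin{proof}
Let $\cM_0$ be the $*$-algebra generated by matrices and Weyl operators. The
Weyl relations, \eqref{thermal} and the Riemann--Lebesgue lemma give the second
claim on the dense set $\cM_0\Omega_0$. They also give $\|[y,W_j(f_t)]\|\to0$
for $y\in\cM_0$.

Let $\|x\|\le1$ and $\delta>0$. Choose $y'\in\cM'$ with
$\|(W_j(f)-y')\Omega_0\|<\delta$. Then $W_j(f_t)\Omega_0$ is within $\delta$ of
$y'_t\Omega_0$, where $y'_t=e^{-itL_r}y'e^{itL_r}\in\cM'$. Hence, for
$y\in\cM_0$ with $\|y\|\le1$,
\[
\|[x-y,W_j(f_t)]\Omega_0\|\le2\delta+(1+\|y'\|)\,\|(x-y)\Omega_0\| .
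\]
By Kaplansky's density theorem the last term can be made arbitrarily small. So
$[x,W_j(f_t)]\Omega_0\to0$, which suffices because $\Omega_0$ is separating.
\end{proof}

A Weyl operator shifts the field, and so adds a classical drive to the particle
Hamiltonian. We have $W_j(f_t)^*gVW_j(f_t)=gV+F_f(t)$, where
\begin{equation}\label{drive}
F_f(t)=\sqrt2\,g\,\rIm\int e^{it|k|}\,\overline{f(k)}\,G_j(k)\,d^3k\ \in\cV_j
\end{equation}
and $\rIm Y=(Y-Y^*)/2i$. Let $\cD_j$ be the real linear space of all
$f\in L^2_0$ for which $F_f$ is integrable. It is invariant under
$f\mapsto f_s$, since $F_{f_s}=F_f(\cdot+s)$. It contains every $f$ that is
$C^1$ in $u$ with compact support in $\cO$, because functions in $H^1(\R)$ have
integrable Fourier transforms. Thus $\cD_j$ is dense in $L^2_0$.

For an integrable function $F$ with values in the Hermitian matrices, let
$S_F(t)\in\cM$ be the unitary solution of
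\[
\partial_tS_F(t)=iS_F(t)\,\sigma^t(F(t)),\qquad S_F(-\infty)=\one .
\]
Put $\Theta_F=\Ad S_F(0)$ and $X(F)=\int_\R\sigma^t(F(t))\,dt$. The operator
$w(t)=\sigma^t(W_j(f_t))$ obeys the same differential equation, with $F=F_f$
(Appendix \ref{app}). For $f\in\cD_j$ the norm limits
\[
W_j^\pm(f)=\lim_{t\to\pm\infty}\sigma^t(W_j(f_t))
\]
therefore exist, and
\begin{gather}
\sigma^t(W_j(f_t))=W_j^-(f)S_{F_f}(t),\qquad
\sigma^s(W_j^\pm(f))=W_j^\pm(f_{-s}),\label{inout}\\
\|W_j^\pm(f_s)-W_j(f_s)\|\le\int_{\pm t>0}\|F_f(t+s)\|\,dt\longrightarrow0
\quad(s\to\pm\infty).\label{far}
\end{gather}
A matrix $Y$ commutes with $W_j(f_t)$, so \eqref{inout} gives
\begin{equation}\label{response}
W_j^-(f)^*\,\sigma^t(Y)\,W_j^-(f)=\sigma^t\big(\Theta_{F_f(\cdot+t)}(Y)\big).
\end{equation}

Let $\cN_j$ be the von Neumann algebra generated by all $W_j^\pm(f)$,
$f\in\cD_j$. It is $\sigma^t$-invariant. It contains $X(F_f)$, because
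$W_j^-(sf)^*W_j^+(sf)=\one+isX(F_f)+O(s^2)$.

\begin{proposition}\label{key}
Let $\psi$ be a normal invariant state with support projection $e$.
\begin{itemize}
\item[(i)] $e$ commutes with $\cN_1$ and $\cN_2$. If $x$ is an eigenoperator,
then $[x,W_j^\pm(f)]e=0$.
\item[(ii)] If $\beta_1\ne\beta_2$, then $[x_1,x_2]e=0$ for all $x_1\in\cN_1$
and $x_2\in\cN_2$.
\end{itemize}
\end{proposition}

\begin{proof}
The seminorm $\|x\|_\psi=\psi(x^*x)^{1/2}$ is $\sigma^t$-invariant, and it
vanishes exactly when $xe=0$.

(i) For an eigenoperator $x$, Lemma \ref{free} gives
\[
\|[x,\sigma^t(W_j(f_t))]\|_\psi=\|[x,W_j(f_t)]\|_\psi\longrightarrow0 .
\]
This proves the second claim. For $x=e$ it reads $W_j^\pm(f)e=eW_j^\pm(f)e$.
Replacing $f$ by $-f$ and taking adjoints, we obtain the first claim.

(ii) Let $\mu^s$ be the modular group of the faithful functional
$\psi+\omega_0((\one-e)\cdot(\one-e))$. It fixes $e$. On $e\cM e$ it is the
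modular group of $\psi$, so there it commutes with $\sigma^t$. By Connes'
cocycle theorem \cite[Section VIII.3]{Ta}, $\mu^s=\Ad u_s\circ\mu_0^s$ with
unitaries $u_s\in\cM$. From \eqref{mod0} and Lemma \ref{free} we get, for fixed
$s$,
\[
\big\|\mu^s(eW_j(f_t)e)-eW_j(f_{t+\beta_js})e\big\|_\psi\longrightarrow0
\qquad(t\to\pm\infty).
\]
Apply $\sigma^t$ inside the seminorm and take the limit. The result is
$\mu^s(W_j^\pm(f)e)=\sigma^{-\beta_js}(W_j^\pm(f)e)$, for both signs. Hence
\[
\mu^s=\sigma^{-\beta_js}\quad\text{on }\cN_je .
\]
The automorphism $\sigma^{\beta_2s}\circ\mu^s$ of $e\cM e$ preserves $\psi$. It
is the identity on $\cN_2e$, and it equals $\sigma^{(\beta_2-\beta_1)s}$ on
$\cN_1e$. Since $\beta_1\ne\beta_2$, it follows that
$\|[W_1^\pm(f_r),x_2]\|_\psi$ does not depend on $r\in\R$, for $x_2\in\cN_2$. By
\eqref{far} and Lemma \ref{free}, this quantity tends to zero as
$r\to\pm\infty$. So it vanishes, and $\cN_1e$ commutes with $\cN_2e$.
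\end{proof}

\section{Recovery of the Coupling Matrices}\label{s5}

The operators $X(F_f)$ involve only those frequencies at which the reservoir is
coupled. We now show that $\cN_j$ nevertheless contains operators that are sharp
in time. No invariant state is assumed in this section.

For an open set $U\subset\R$, let $\mathcal S(U)$ be the space of functions
$\eta(t)=\int e^{iut}\hat\eta(u)du$ with $\hat\eta\in C_c^\infty(U)$. Let $Q$ be
$j$-persistent. Shrink its interval $I$ so that $\dim\cE_j(u)$ is constant on
$I$. After shrinking it again, we can find a $C^1$ function $h:I\to L^2(S^2)$
with $G_j[u,h(u)]\in Q+\C\one$. Given $\eta\in\mathcal S(I)$, take for $f$ a
suitable constant multiple of $u^{-2}\overline{\hat\eta(u)}h(u,\varsigma)$. Then
$f\in\cD_j$ and
\begin{equation}\label{Qdrive}
F_f(t)=\eta(t)Q+\overline{\eta(t)}Q^*+\text{(an integrable multiple of $\one$)}.
\end{equation}
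The last term drops out of $\Theta_{F_f}$ and adds a scalar to $X(F_f)$.

\begin{proposition}\label{local}
Let $Q$ be $j$-persistent and let $Y$ be $l$-persistent. Then
\begin{itemize}
\item[(i)] $[Q,Y]$ and $[Q^*,Y]$ belong to the von Neumann algebra $\cN$
generated by $\cN_j$ and $\cN_l$;
\item[(ii)] $\sigma^t(Q)-Q\in\cN_j$ for all $t$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $I$ and $I_0$ be bounded intervals as above for $Q$ and $Y$. Write $Q^+=Q$,
$Q^-=Q^*$, $\eta^+=\eta$, $\eta^-=\bar\eta$. For $\epsilon\in\{\pm\}^n$ and
$s_1<\dots<s_n<0$, put
\[
R_\epsilon(s)=[\sigma^{s_1}(Q^{\epsilon_1}),[\dots,[\sigma^{s_n}(Q^{\epsilon_n}),Y]\dots]].
\]
Extend this to almost all $s\in(-\infty,0)^n$ by ordering the pairs
$(s_m,\epsilon_m)$ according to time, and by zero to the rest of $\R^n$. For
$F=\eta Q+\bar\eta Q^*$ with any $\eta\in L^1(\R)$, we have the norm convergent
expansion
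\begin{equation}\label{expand}
\Theta_F(Y)=\sum_{n\ge0}\frac{i^n}{n!}\sum_{\epsilon\in\{\pm\}^n}
\int R_\epsilon(s)\prod_{m=1}^n\eta^{\epsilon_m}(s_m)\,ds .
\end{equation}
Fix a normal functional $\varphi$ on $\cM$ that vanishes on $\cN$. Define the
bounded functions $r_\epsilon(t,s)=\varphi(\sigma^t(R_\epsilon(s)))$.

\emph{Step 1: causality.} Let $\epsilon$ have $p$ plus signs and $q$ minus
signs, with $n=p+q\ge1$. Let $I_{pq}$ be the interval formed by adding $I_0$,
$p$ copies of $I$ and $q$ copies of $-I$. We claim that
\begin{equation}\label{vanish}
\int\chi(t)\,r_\epsilon(t,s)\,dt=0\quad\text{for almost all $s$, if }
\chi\in\mathcal S(I_{pq}).
\end{equation}
Using \eqref{Qdrive} for $Y$, with $\eta_0$ and $i\eta_0$, we see that
$\int\eta_0(t)\sigma^t(Y)dt\in\cN$ for $\eta_0\in\mathcal S(I_0)$. Conjugate
this operator by $W_j^-(f)\in\cN$, where $f$ corresponds to
$\eta=\sum_{m=1}^nz_m\eta_m$, with $\eta_m\in\mathcal S(I)$ and $z_m\in\C$.
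Insert \eqref{response} and \eqref{expand}, apply $\varphi$, and take the
coefficient of $\prod_mz_m^{\epsilon_m}$, where $z^+=z$ and $z^-=\bar z$. This
gives
\[
\iint r_\epsilon(t,s)\,\eta_0(t)\prod_{m=1}^n\eta_m^{\epsilon_m}(t+s_m)\,ds\,dt=0 .
\]
So the distribution $\iint r_\epsilon(t,s)e^{i(\lambda t+u\cdot s)}ds\,dt$
vanishes on the open set
\[
\Big\{(\lambda,u):\ u_m\in\epsilon_mI,\quad\lambda-\sum_mu_m\in I_0\Big\}.
\]
For each $\lambda\in I_{pq}$, this set contains a box
$U\times U_1\times\dots\times U_n$ with $\lambda\in U$. If
$\chi\in\mathcal S(U)$, the left side of \eqref{vanish} is a bounded function of
$s$, supported in $(-\infty,0]^n$, and its integral against every element of
$\mathcal S(U_1)\otimes\dots\otimes\mathcal S(U_n)$ is zero.

A bounded function on a half-line whose Fourier transform vanishes on an
interval is zero, since that transform is the boundary value of a function
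analytic in a half-plane. Applying this in $s_1,\dots,s_n$ in turn, we obtain
\eqref{vanish} for $\chi\in\mathcal S(U)$. A partition of unity in $\lambda$
proves the claim.

\emph{Step 2: boundedness.} Fix $T>0$ and $\chi\in\mathcal S(\R)$. For $z\in\C$
let $F_z=1_{[-T,0]}\,(zQ+\bar zQ^*)$, and put
\[
\Xi(z)=\int\chi(t)\,\varphi\big(\sigma^t(\Theta_{F_z}(Y))\big)\,dt
=\sum_{p,q\ge0}c_{pq}\,z^p\bar z^q .
\]
The series comes from \eqref{expand} and converges absolutely. The function
$\Xi$ is bounded on $\C$, because $\Theta_{F_z}$ is a unitary conjugation.

Fix $m\in\mathbb Z$. The intervals $I_{pq}$ with $p-q=m$ have a common centre,
and their lengths tend to infinity. By \eqref{vanish}, only finitely many
$c_{pq}$ with $p-q=m$ are nonzero. Therefore
\[
\frac1{2\pi}\int_0^{2\pi}\Xi(\rho e^{i\vartheta})e^{-im\vartheta}d\vartheta
=\sum_{p-q=m}c_{pq}\,\rho^{p+q}
\]
is a polynomial that is bounded on $\rho\geq0$, hence a constant. So $c_{pq}=0$
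unless $p=q=0$, and $\Xi(z)=\Xi(0)$. As $\chi$ and $\varphi$ are arbitrary,
\begin{equation}\label{sharp}
\Theta_{F_z}(Y)-Y\in\cN\qquad\text{for all }z\in\C,\ T>0 .
\end{equation}

\emph{Step 3.} The terms of first order in $z$ and $\bar z$ in \eqref{sharp}
give $\int_{-T}^0[\sigma^s(Q^\pm),Y]ds\in\cN$. Dividing by $T$ and letting
$T\to0$, we get (i).

For (ii) take $l=j$ and $Y=Q$. Then \eqref{sharp} and its adjoint show that
$\Theta_F(A)-A\in\cN_j$, where $A=zQ+\bar zQ^*$, $F=\Lambda\,1_{[-T,0]}A$ and
$\Lambda\in\R$. By Lemma \ref{zeno}, $\Theta_F(A)\to\sigma^{-T}(A)$ strongly as
$\Lambda\to\infty$. Hence $\sigma^{-T}(A)-A\in\cN_j$. Take $z=1,i$ and use the
invariance of $\cN_j$.
\end{proof}

Let $\bar Q$ be a weak$^*$ limit point of $T^{-1}\int_0^T\sigma^t(Q)dt$ as
$T\to\infty$. Part (ii) shows that every $j$-persistent $Q$ decomposes as
\begin{equation}\label{split}
Q=\bar Q+Q',\qquad\bar Q\in\cM^\sigma,\quad Q'\in\cN_j .
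\end{equation}

Let $\cP_j$ be the von Neumann algebra generated by $\cN_j$ and all
$\sigma^t(\cV_j)$. It is $\sigma^t$-invariant.

\begin{lemma}\label{P}
\begin{itemize}
\item[(i)] An eigenoperator that commutes with $\cP_1$ and $\cP_2$ is a matrix
commuting with $\fA_1$ and $\fA_2$. If it is invariant, it also commutes with
$H_p$.
\item[(ii)] If $\cP_1$ and $\cP_2$ commute, so do $\fA_1$ and $\fA_2$.
\end{itemize}
\end{lemma}

\begin{proof}
For $f\in\cD_j$ we have $S_{F_f}(0)\in\cP_j$, so $W_j(f)\in\cP_j$ by
\eqref{inout}. By density this holds for all $f\in L^2_0$. Diagonalizing
$A_{ja}$, we see that the unitaries $e^{isA_{ja}\phi_j(f_{ja})}$ in
\eqref{trotter} belong to $\cP_j$.

(i) Such an operator $x$ commutes with the factor $\cM_r$, so it is a matrix. By
\eqref{trotter}, $\alpha_0^t(x)=\sigma^t(x)=e^{i\lambda t}x$. As $x$ commutes
with $\cV_j$, it commutes with $\alpha_0^t(\cV_j)$.

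(ii) Conjugation by each factor in \eqref{trotter} leaves $\cP_1$ and $\cP_2$
invariant. Hence so does $\alpha_0^t$, and $\fA_j\subset\cP_j$.
\end{proof}

\noindent\emph{Remark.} Proposition \ref{local}(ii) does not extend to all
$Q\in\cV_j$. Take two identical spins with non-conserved observables $A$ and
$B$, take $\beta_1=\beta_2$, and let $G_{1,2}(k)=g_1(k)(A\pm e^{i|k|}B)$. In
terms of the fields $(a_1^*+a_2^*)/\sqrt2$ and $e^{i|k|}(a_1^*-a_2^*)/\sqrt2$,
the system consists of two independent copies of one spin-boson model. Evolve
the two copies by the times $-1$ and $+1$, and then exchange them. This
automorphism fixes $\cN_1$ pointwise, but it moves $\sigma^t(A)-A$ to the other
copy. Removing (P) from Theorem \ref{thm1} therefore requires a different
argument.

\section{Spectral Deformation at Arbitrary Coupling}\label{s6}

Assume (A) and fix $\beta_1,\beta_2$. In the glued representation of \cite{JP96}
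(see \cite[Appendix B]{MMS}), $\cF$ is the Fock space over
$\fk=L^2(\R\times S^2\times\{1,2\})$ and $L_r=d\Gamma(u)$. Moreover
$V-JVJ=b^*(\Phi)+b(\Phi)$, where $b^*,b$ are the creation and annihilation
operators on $\cF$, and
\[
\Phi(u,\varsigma,j)=\sqrt{\frac{u}{1-e^{-\beta_ju}}}\,
\Big(\gamma G_j(u,\varsigma)\otimes\one
-e^{-\beta_ju/2}\,\one\otimes\gamma G_j(u,\varsigma)^{\top}\Big).
\]
By (A), $\Phi_\tau=\Phi(\cdot+\tau)$ is an analytic $L^2$-valued function for
$|\rIm\tau|<\min(\tau_0,2\pi/\beta_1,2\pi/\beta_2)$. Fix $\theta>0$ below this
bound. Put $K=iL_0-\theta N$ and $B=b^*(\Phi_{i\theta})+b(\Phi_{-i\theta})$, and
define
\begin{equation}\label{T}
T_g(t)=\sum_{n\ge0}(ig)^n\int_{\substack{s_m\geq0\\ s_0+\dots+s_n=t}}
e^{s_0K}Be^{s_1K}\cdots Be^{s_nK}\,ds_1\cdots ds_n .
\end{equation}
For $0<s\le t$ we have $\|Be^{sK}\|\le C_ts^{-1/2}$. The $n$-th term is thus
bounded by $(C_t'|g|)^n/\Gamma(n/2+1)$. So $T_g(t)$ is a semigroup of bounded
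operators, entire in $g$. Write $T_g=T_g(1)$.

\begin{proposition}\label{qc}
Let $g\in\R$. The spectral radius of $T_g$ is at most $1$, and its essential
spectral radius is at most $e^{-\theta}$. A normal invariant state exists if and
only if $\one-T_g$ is not invertible. The operator $L$ has no singular
continuous spectrum.
\end{proposition}

\begin{proof}
We first show that the norm modulo compact operators satisfies
\begin{equation}\label{ess}
\|T_g(t)\|_{\rm ess}\le e^{-\theta t}\,\|T_g(t)\| .
\end{equation}
The operator $e^{-itL_r}T_g(t)$ is given by \eqref{T}, with $K$ replaced by
$iL_p-\theta N$ and each $B$ replaced by $e^{-irL_r}Be^{irL_r}$ for some
$r\in[0,t]$. The entries of the form factors $e^{-iru}\Phi_{\pm i\theta}$,
$0\le r\le t$, form a compact subset of $\fk$. Project them onto a
finite-dimensional subspace $\fk_0$. By the bound on the terms of \eqref{T}, the
resulting operator $\tilde T$ is as close in norm to $e^{-itL_r}T_g(t)$ as we
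wish, for suitable $\fk_0$.

With respect to $\cF=\cF(\fk_0)\otimes\cF(\fk_0^\perp)$ we have
$\tilde T=T'\otimes e^{-\theta tN}$. The operator $T'$ is compact, because
$e^{-\theta sN}$ is compact on $\cF(\fk_0)$ for $s>0$. So $\tilde T$ is compact
on the vacuum sector of $\cF(\fk_0^\perp)$. On the complement its norm is at
most $e^{-\theta t}\|T'\|=e^{-\theta t}\|\tilde T\|$. This proves \eqref{ess}.
Letting $t\to\infty$, we get $r_{\rm ess}(T_g)\le e^{-\theta}r(T_g)$.

Let $U_\tau$ be the second quantized translation $u\mapsto u+\tau$. Consider the
finite-particle vectors built from one-particle functions whose Fourier
transforms in $u$ have compact support. They form a dense space, which $U_\tau$
maps onto itself for every $\tau\in\C$. For $\xi,\xi'$ in this space and
$t\geq0$,
\[
\langle\xi,e^{itL}\xi'\rangle=\langle U_{-i\theta}\xi,T_g(t)U_{i\theta}\xi'\rangle .
\]
Indeed, each term of the Dyson series for the left side is unchanged by real
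translations and is analytic in $\tau$. Hence, for $|w|>\max(1,r(T_g))$,
\begin{equation}\label{res}
\langle\xi,(w-e^{iL})^{-1}\xi'\rangle
=\langle U_{-i\theta}\xi,(w-T_g)^{-1}U_{i\theta}\xi'\rangle .
\end{equation}
If $r(T_g)>1$, then $r_{\rm ess}(T_g)<r(T_g)$, and the resolvent of $T_g$ has a
pole of modulus $r(T_g)$. By density, the right side of \eqref{res} has this
pole for some $\xi,\xi'$, but the left side does not. So $r(T_g)\le1$ and
$r_{\rm ess}(T_g)\le e^{-\theta}$.

The spectrum of $T_g$ on the unit circle thus consists of finitely many poles.
Letting $w$ approach the circle radially in \eqref{res}, we see that these poles
are simple and are exactly the eigenvalues of $e^{iL}$. The residues of the left
side are the matrix elements of the eigenprojections. If $1$ is an eigenvalue of
$e^{iL}$, then $L$ has an eigenvector, so a normal invariant state exists.
Conversely, such a state gives $\ker L\neq\{0\}$.

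Finally, after the eigenvalue contributions are removed,
$\langle\xi,e^{imL}\xi\rangle$ decays exponentially in $m\in\mathbb N$. So
$e^{iL}$, and with it $L$, has no singular continuous spectrum.
\end{proof}

\section{Absence of Normal Stationary States}\label{s7}

We use the following result of \cite{DJP}. Suppose that the free dynamics has
the $\beta$-KMS vector $\Omega$, that $L^\ell$ and $L$ are essentially
self-adjoint, and that $\Omega\in D(e^{-\beta gV/2})$. Then $\sigma^t$ has a
faithful normal $\beta$-KMS state. Finite-particle vectors are entire for $V$,
so this applies for every $g$ whenever there is only one temperature.

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that normal invariant states exist. Taking a countable convex
combination, we find one, $\psi$, whose support $e$ dominates the supports of
all the others. If $v\in\cM^\sigma$ is unitary, then $\psi\circ\Ad v$ is
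invariant, so $v^*ev\le e$. Hence $e$ commutes with $\cM^\sigma$.

By Proposition \ref{key}(i) and \eqref{split}, $e$ commutes with all persistent
matrices. By (P) and its invariance, $e$ commutes with $\cP_1$ and $\cP_2$.
Lemma \ref{P}(i) shows that $e$ is a matrix commuting with $H_p$, $\fA_1$ and
$\fA_2$. We must show that $\fA_1$ and $\fA_2$ commute on its range. Restricting
$H_p$ and $G_j$ to this range preserves (R) and (P), so we may assume that
$e=\one$.

By Proposition \ref{key}, $\cN_1$ now commutes with $\cN_2$ and with
$\cM^\sigma$. By \eqref{split} and (P), it commutes with all $\sigma^t(\cV_2)$.
The same holds with the indices exchanged.

Let $Q$ be $1$-persistent and let $Y\in\cV_2$. Proposition \ref{local}(ii) gives
$[\sigma^s(Q),Y]=[Q,Y]$ for all $s$. Since $Y$ commutes with $W_1^-(f)$, formula
\eqref{response} gives $\Theta_{F_f}(Y)=Y$. Choose $f$ as in \eqref{Qdrive} and
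take the term of \eqref{expand} that is linear in $\eta$. We obtain
\[
0=\int_{-\infty}^0\eta(s)\,[\sigma^s(Q),Y]\,ds
=[Q,Y]\int\frac{\hat\eta(u)}{iu}\,du .
\]
The last integral is nonzero if $\hat\eta\geq0$ and $\hat\eta\neq0$. So
$[\sigma^s(Q),Y]=0$ for all $s$. By (P), $\sigma^s(\cV_1)$ commutes with
$\cV_2$. Hence $\cP_1$ and $\cP_2$ commute, and by Lemma \ref{P}(ii) so do
$\fA_1$ and $\fA_2$. They are not linked.

Conversely, suppose that $\fA_1$ and $\fA_2$ are not linked. The largest
subspace that is invariant under both, and on which they commute, is invariant
under $e^{itH_p}$. Restrict to a minimal nonzero subspace $\cK$ of it that is
invariant under $H_p$, $\fA_1$ and $\fA_2$.

The derivation $[H_p,\cdot\,]$ of $\fA_j$ is inner, given by a Hermitian
$H_j\in\fA_j$. The matrix $H_p-H_1-H_2$ commutes with $\fA_1$ and $\fA_2$, hence
with $H_p$, so it is a scalar by minimality. Thus the commuting algebras $\fA_1$
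and $\fA_2$ generate $\cB(\cK)$. It follows that $\cK=\cK_1\otimes\cK_2$, with
$H_j$ and $G_j$ acting on $\cK_j$. The invariant corner $\cB(\cK)\otimes\cM_r$
is therefore the tensor product of two systems with one reservoir each. The
product of their KMS states is normal and invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
1. Let $\varepsilon=|g|(1+\beta_1^{-1/2}+\beta_2^{-1/2})\le1$. Let $\psi$ be a
normal invariant state, with support $e$ and vector $\Psi\in\ker L$. Constants
below depend only on $H_p,G_1,G_2$.

We first bound the fields. For $f=f_{ja}$, the integral in \eqref{drive} is the
Fourier transform of a function $1_{u>0}\,u\,m(u)$, where $m$ is sesquilinear in
$\gamma G_j(u)$. By (A) and Cauchy's estimates, $(1+|u|)^{1/2}\gamma G_j$ and
$(1+|u|)^{1/2}\partial_u\gamma G_j$ lie in $L^2\cap L^\infty$. So this function
is in $H^1(\R)$. Hence $f\in\cD_j$ and $\|F_f\|_{L^1}\le C|g|$.

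By invariance and Lemma \ref{free}, $\psi(W_j^-(sf))=\omega_0(W_j(sf))$. From
\eqref{thermal}, \eqref{far} and $\coth x\le1+1/x$ we get
\[
\|(W_j(sf)-\one)\Psi\|\le C|s|\,(1+\beta_j^{-1/2}).
\]
Thus $\Psi\in D(\phi_j(f_{ja}))$ and $\|g\phi_j(f_{ja})\Psi\|\le C\varepsilon$.

Let $Y$ be a matrix. On the core of $L$ we have $[L,Y]=[H_p,Y]+g[V,Y]$. It
follows that $Y\Psi\in D(L)$ and
$\|LY\Psi-[H_p,Y]\Psi\|\le C\varepsilon\|Y\|$. Integrating, we find
$\|e^{itL}Y\Psi-\alpha_0^t(Y)\Psi\|\le C\varepsilon|t|\,\|Y\|$. Using this twice
gives, for matrices $Y$ and $Z$,
\[
\|(\sigma^t(Y)-\alpha_0^t(Y))Z\Psi\|\le C\varepsilon|t|\,\|Y\|\,\|Z\| .
\]

For $f\in\cD_j$ put $F=F_f/g$, which does not depend on $g$. Let
$X^0(F)=\int\alpha_0^t(F(t))dt$, which is a matrix. Then
\begin{equation}\label{approx}
\|(X(F)-X^0(F))Z\Psi\|\le\|Z\|\int\|F(t)\|\min(2,C\varepsilon|t|)\,dt .
\end{equation}
The right side tends to zero with $\varepsilon$. If $f$ is $C^1$ and compactly
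supported in $u>0$, Fourier inversion gives
\[
X^0(F)=2\sqrt2\,\pi\sum_{\nu>0}\nu^2\,\rIm J_j(\nu,f(\nu\,\cdot)).
\]
So these matrices generate $\fJ_j$.

Consider the vectors annihilated by $[J_1,J_2]Z$ for all $J_j\in\fJ_j$ and all
$Z$ in the algebra generated by $\fJ_1$ and $\fJ_2$. They form an invariant
subspace on which $\fJ_1$ and $\fJ_2$ commute. By (F), this subspace is $\{0\}$.
So there are finitely many matrices $C_m=[J_{1m},J_{2m}]Z_m$ with
$\sum_mC_m^*C_m\ge\one$.

Write $J_{jm}$ as a polynomial in the $X^0(F)$ of reservoir $j$, and $Z_m$ as a
polynomial in those of both reservoirs. Define $\tilde C_m$ by replacing each
$X^0(F)$ by $X(F)$. Since $e\Psi=\Psi$, Proposition \ref{key} gives
$\tilde C_m\Psi=0$. Hence
\[
1\le\sum_m\|(C_m-\tilde C_m)\Psi\|^2 .
\]
Replacing the factors one at a time and using \eqref{approx}, we bound the right
side by a function of $\varepsilon$ alone that tends to zero. This is a
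contradiction if $\varepsilon<c$.

2. By Proposition \ref{qc}, $\one-T_g$ is an analytic family of Fredholm
operators on a connected complex neighbourhood of $\R$. By part 1 it is
invertible for small $g\ne0$. The analytic Fredholm theorem shows that it is
invertible outside a set with no accumulation point in that neighbourhood. For
real $g$ outside this set, $L$ has neither eigenvalues nor singular continuous
spectrum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\Psi\in\ker L$ be the cyclic vector of the faithful KMS state. By
Proposition \ref{key}(i), every eigenoperator commutes with the algebra $\cN$
generated by $\cN_1$ and $\cN_2$.

Let $A$ and $B$ be real or imaginary parts of persistent matrices, decomposed as
in \eqref{split}. By Proposition \ref{local}(i),
$[\bar A,\bar B]=[A,B]-[A',B']\in\cN$, so this operator commutes with $\bar A$.
Hence $e^{is\bar A}\bar Be^{-is\bar A}=\bar B+is[\bar A,\bar B]$. The left side
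is bounded in $s$, so $[\bar A,\bar B]=0$.

Thus $\bar A$ commutes with every $B$, and by (P) with $\cP_1$ and $\cP_2$. By
Lemma \ref{P}(i) it is a scalar. Therefore $A\in\cN$, and $\cP_j\subset\cN$.
Lemma \ref{P}(i) now shows that every eigenoperator is a scalar.

By the mean ergodic theorem, the projection onto $\ker(L-\lambda)$ maps $x\Psi$
to $x_\lambda\Psi$, where $x_\lambda$ is a weak$^*$ limit point of
$T^{-1}\int_0^Te^{-i\lambda t}\sigma^t(x)dt$. This is an eigenoperator, so the
eigenvectors of $L$ are the multiples of $\Psi$. Under (A), Proposition \ref{qc}
gives $e^{itL}\to|\Psi\rangle\langle\Psi|$ weakly, which implies return to
equilibrium.
\end{proof}

\appendix
\section{Properties of the Dynamics}\label{app}

\emph{Self-adjointness.} The operator $L_0$ commutes with $N$. The operators $V$
and $JVJ$ change $N$ by one and are bounded relative to $(N+1)^{1/2}$. Let $M$
be $L$ or $L^\ell$, defined on the finite-particle vectors in $D(L_0)$. Suppose
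that $M^*\xi=\pm i\xi$, and let $\xi_n$ be the $n$-particle component of $\xi$.
Then $\xi_n\in D(L_0)$. Pairing the equation with $\xi_0+\dots+\xi_n$ and taking
imaginary parts gives
\[
\|\xi_0\|^2+\dots+\|\xi_n\|^2\le C\sqrt{n+1}\,\|\xi_n\|\,\|\xi_{n+1}\| .
\]
Since $\sum_n\|\xi_n\|\|\xi_{n+1}\|<\infty$, this forces $\xi=0$.

\medskip\noindent
\emph{Dyson series.} Let $\Gamma(t)=e^{itL^\ell}e^{-itL_0}$ and
$V(t)=e^{itL_0}Ve^{-itL_0}$. On a finite-particle vector $\xi$, the $n$-th terms
of the Dyson series of $\Gamma(t)$ and $\Gamma(t)^*$ are
$O((C|t|)^n/\sqrt{n!})$. The same holds with $L$ in place of $L^\ell$. So the
series converge, $\Gamma(t)^*\xi\in D(N)$, and
$\partial_t\Gamma(t)^*\xi=-igV(t)\Gamma(t)^*\xi$. Now
\[
w(t)=\sigma^t(W_j(f_t))=\Gamma(t)W_j(f)\Gamma(t)^*,\qquad
g[V(t),W_j(f)]=W_j(f)\,\alpha_0^t(F_f(t)).
\]
Differentiating matrix elements between finite-particle vectors gives
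$\partial_tw(t)=iw(t)\sigma^t(F_f(t))$, as used in Section \ref{s4}.

\begin{lemma}\label{zeno}
Let $A$ be a Hermitian matrix, $T>0$ and $F=\Lambda\,1_{[-T,0]}A$. Then
$\Theta_F(A)\to\sigma^{-T}(A)$ strongly as $\Lambda\to\infty$.
\end{lemma}

\begin{proof}
We have $S_F(0)=e^{-iTL^\ell}e^{iT(L^\ell+\Lambda A)}$. As $A$ commutes with
$L_r$,
\[
\Theta_F(A)=\sigma^{-T}(U_\Lambda AU_\Lambda^*),\qquad
U_\Lambda=e^{iT(L^\ell+\Lambda A)}e^{-iT(L_r+\Lambda A)} .
\]
It suffices to show that $[A,U_\Lambda^*]\to0$ strongly. Let $\Pi_a$ be the
eigenprojections of $A$, and put $D(t)=e^{itL_r}(L_p+gV)e^{-itL_r}$. On a
finite-particle vector $\xi$, the Dyson series of $U^*_\Lambda$ converges
uniformly in $\Lambda$. Its $n$-th term is $(-i)^n$ times a finite sum of
integrals
\[
\int_{T>t_1>\dots>t_n>0}e^{i\Lambda\sum_mt_m(a_{m-1}-a_m)}\,
\Pi_{a_0}D(t_1)\Pi_{a_1}\cdots D(t_n)\Pi_{a_n}\xi\;dt_1\cdots dt_n .
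\]
If $a_0\neq a_n$, the integral tends to zero by the Riemann--Lebesgue lemma.
Hence $\Pi_aU_\Lambda^*\Pi_b\to0$ strongly for $a\ne b$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ch} P.~R. Chernoff, Note on product formulas for operator semigroups,
\emph{J. Funct. Anal.} 2 (1968).
\bibitem{DJ} J. Derezi\'nski, V. Jak\v si\'c, Return to equilibrium for
Pauli--Fierz systems, \emph{Ann. Henri Poincar\'e} 4 (2003).
\bibitem{DJP} J. Derezi\'nski, V. Jak\v si\'c, C.-A. Pillet, Perturbation theory
of $W^*$-dynamics, Liouvilleans and KMS-states, \emph{Rev. Math. Phys.} 15 (2003).
\bibitem{DJP26} J. Derezi\'nski, V. Jak\v si\'c, C.-A. Pillet, Miniatures on open
quantum systems, arXiv:2601.20373.
\bibitem{FP} P. Facchi, S. Pascazio, Quantum Zeno subspaces,
\emph{Phys. Rev. Lett.} 89 (2002).
\bibitem{GLZ} V. Glaser, H. Lehmann, W. Zimmermann, Field operators and retarded
functions, \emph{Nuovo Cimento} 6 (1957).
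\bibitem{HKT} R. Haag, D. Kastler, E. Trych-Pohlmeyer, Stability and equilibrium
states, \emph{Commun. Math. Phys.} 38 (1974).
\bibitem{HK} R. H\o egh-Krohn, Asymptotic fields in some models of quantum field
theory I, \emph{J. Math. Phys.} 9 (1968).
\bibitem{JP96} V. Jak\v si\'c, C.-A. Pillet, On a model for quantum friction II,
\emph{Commun. Math. Phys.} 176 (1996).
\bibitem{JP98} V. Jak\v si\'c, C.-A. Pillet, Ergodic properties of classical
dissipative systems I, \emph{Acta Math.} 181 (1998).
\bibitem{JP02} V. Jak\v si\'c, C.-A. Pillet, Non-equilibrium steady states of
finite quantum systems coupled to thermal reservoirs,
\emph{Commun. Math. Phys.} 226 (2002).
\bibitem{JP07} V. Jak\v si\'c, C.-A. Pillet, On the strict positivity of entropy
production, \emph{Contemp. Math.} 447 (2007).
\bibitem{KMS} M. K\"onenberg, M. Merkli, H. Song, Ergodicity of the spin-boson
model for arbitrary coupling strength, arXiv:1403.3634.
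\bibitem{MMS} M. Merkli, M. M\"uck, I.~M. Sigal, Instability of equilibrium states
for coupled heat reservoirs at different temperatures,
\emph{J. Funct. Anal.} 243 (2007); arXiv:math-ph/0508005.
\bibitem{Mo} J.~S. M\o ller, Fully coupled Pauli--Fierz systems at zero and
positive temperature, arXiv:1210.7500.
\bibitem{Ta} M. Takesaki, \emph{Theory of Operator Algebras II}, Springer, 2003.
\end{thebibliography}
\end{document}
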